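\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cls}[1]{\mathcal{#1}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Set}{\textnormal{\textsc{Set}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Forbidden Subgraphs, Low-Rank Cuts,\\ and a Universal Enumeration Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bahrani and Lumbroso used the split-decomposition to enumerate five classes of distance-hereditary graphs, translating forbidden patterns one at a time.

We treat all sets of forbidden induced subgraphs at once. Within distance-hereditary graphs, every finite set yields a computable grammar. For every set of 2-connected graphs, finite or not, the numbers of labeled and unlabeled connected graphs that avoid it are asymptotic to $\kappa n^{-5/2}\gamma^n n!$ and $\tilde\kappa n^{-5/2}\tilde\gamma^n$.

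Passing from splits to cuts of bounded rank, we prove the same law for every block-stable class of bounded clique-width that is definable in monadic second-order logic. In particular, every addable minor-closed class excluding a planar graph is subcritical, which is the remaining direction of a conjecture of Noy, and the law holds for graphs of tree-width at most $k$, for every $k$.
\end{abstract}

\section*{Introduction}

A list of forbidden subgraphs is a short description of a graph class, but it does not say how to count the class. Three questions arise:
\begin{enumerate}
\item Can the list be turned into a grammar, and so into an exact enumeration?
\item Can the asymptotic enumeration be predicted without writing the grammar down?
\item Does the prediction survive when no grammar is available?
\end{enumerate}
We answer the first question for distance-hereditary graphs, and the other two for a much wider range of classes.

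\subsection*{Split-decomposition and subcritical classes.}

Chauve, Fusy and Lumbroso~\cite{CFL} enumerated distance-hereditary graphs through their split-decomposition trees. Bahrani and Lumbroso~\cite{BL} expressed several forbidden induced subgraphs as constraints on these trees, and obtained grammars for block graphs, ptolemaic graphs, 2,3-cacti, 3-cacti and 4-cacti. They proposed trees with prime nodes as the next step, and later handled general cacti~\cite{BL2}.

All these classes are \emph{block-stable}: membership is decided block by block. Drmota, Fusy, Kang, Kraus and Ru\'e~\cite{DFKKR} showed that such a class has an enumeration with the factor $n^{-5/2}$ if it satisfies an analytic condition called \emph{subcriticality}. The condition has usually been checked from explicit equations. This was done for cacti, outerplanar graphs, series-parallel graphs and classes with finitely many 3-connected components in~\cite{DFKKR}, and for distance-hereditary graphs in~\cite{BBFGP}.

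Noy~\cite{Noy} conjectured a structural criterion: a minor-closed class whose excluded minors are 2-connected (an \emph{addable} class) is subcritical if and only if it excludes a planar graph. Georgakopoulos and Wagner~\cite{GW} refuted the ``only if'' direction. To our knowledge the ``if'' direction has remained open. Labeled graphs of bounded tree-width can be counted in polynomial time~\cite{ZWCWK}, and bounds on their number are known~\cite{BNS}. However, Noy, Ru\'e and Thilikos~\cite{NRT} recently reported knowing no asymptotic formula even for tree-width three.

\subsection*{Results.}

Our first result extends the grammars of~\cite{BL} for block graphs, ptolemaic graphs and 2,3-cacti to arbitrary finite lists, and allows prime nodes.

\begin{theorem}\label{thm:grammar}
Let $\cls H$ be a finite set of graphs and $\cls P$ a finite set of prime graphs. The connected graphs with no induced subgraph in $\cls H$, and with all prime nodes in $\cls P$, have a finite rooted grammar and a finite unrooted grammar. Both can be computed from $\cls H$ and $\cls P$.
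\end{theorem}

This is an explicit tree-automaton construction, in the spirit of Courcelle's work on canonical decompositions~\cite{Cou}. The main result is the next one, whose proof does not use it.

\begin{theorem}\label{thm:main}
Let $\cls B$ be a nonempty class of blocks, let $\cls C$ be the class of connected graphs with all blocks in $\cls B$, and let $d=\gcd\{|B|-1:B\in\cls B\}$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\cls C$ has bounded clique-width and is definable in counting monadic second-order logic;
\item[(b)] $\cls C$ is closed under taking connected induced subgraphs, and the prime nodes of its split-decomposition trees have bounded size.
\end{enumerate}
Then $\cls C$ is subcritical, both as a labeled and as an unlabeled class. There are positive constants $\kappa,\gamma,\tilde\kappa,\tilde\gamma$ such that the numbers of labeled and unlabeled $n$-vertex graphs in $\cls C$ satisfy
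\[
c_n\sim\kappa\, n^{-5/2}\gamma^n\, n!,\qquad
\tilde c_n\sim\tilde\kappa\, n^{-5/2}\tilde\gamma^{\,n}
\qquad(n\to\infty,\ n\equiv1 \bmod d).
\]
For the other values of $n$, both numbers are zero.
\end{theorem}

Case (b) covers every set of 2-connected induced subgraphs forbidden in distance-hereditary graphs. Case (a) allows prime nodes of unbounded size and proves the ``if'' direction of Noy's conjecture; see Corollary~\ref{cor:classes}.

The idea of the proof is as follows. In any block-stable class, the series of blocks with two marked vertices converges at the singular point. We show that this convergence forces exponential decay of its terms. To do so we cut a large block in two, and close each half with a gadget of bounded size to obtain two smaller blocks. The difficulty is that the gadget must be found again afterwards. We can afford one marked vertex for this, whereas a cut of rank $r$ seems to need $r$ of them. We show that a well-chosen cut needs only one.

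Replacing part of a graph by a small equivalent part is the principle of graph reduction~\cite{ACPS}. Deducing exponential decay from a convergent sum is familiar in statistical mechanics~\cite{Sim}. The final singularity analysis follows~\cite{DFKKR,BFKV}.

\subsection*{Outline of paper.}

Section~\ref{sec:prelim} gathers definitions and known results, and Section~\ref{sec:grammar} gives the grammars. Section~\ref{sec:cuts} contains the lemmas on cuts and gadgets. We use them in Section~\ref{sec:rare} to bound the weight of large blocks, and we prove Theorem~\ref{thm:main} in Section~\ref{sec:asymptotics}. Section~\ref{sec:conclusion} discusses the hypotheses and what remains open.

\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Graph definitions.}

Graphs are finite and simple, and classes are closed under isomorphism. We write $|G|$ for the number of vertices. We set $[u,v]=1\in\FF$ if $u$ and $v$ are adjacent, and $[u,v]=0$ otherwise. A \emph{block} is a connected graph with at least two vertices and no cut vertex. A \emph{2-connected} graph is a block with at least three vertices. The class $\cls C$ of Theorem~\ref{thm:main} includes the one-vertex graph.

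The \emph{cut-rank} of $U\subseteq V(G)$ is the rank over $\FF$ of the matrix $([u,v])_{u\in U,\,v\notin U}$. A graph has \emph{rank-width} at most $k$ if its vertices are the leaves of a tree of maximum degree at most three in which every edge defines a bipartition of cut-rank at most $k$. A class has bounded clique-width if and only if it has bounded rank-width~\cite{OS}.

\emph{Counting monadic second-order logic} (CMSO) uses adjacency, quantifiers over vertices and vertex sets, and predicates for the size of a set modulo a fixed integer~\cite{CE}. It can express being a block, and avoiding a fixed induced subgraph or a fixed minor.

\subsection{Split-decomposition.}

In a \emph{graph-labeled tree}, each internal node carries a graph whose vertices, the \emph{markers}, correspond to the tree edges at that node. A path is \emph{alternated} if it enters and leaves each node through adjacent markers. The tree represents the graph on its leaves in which two leaves are adjacent when the path between them is alternated.

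A \emph{split} is a bipartition of cut-rank one with both parts of size at least two. A connected graph on at least four vertices with no split is \emph{prime}. By Cunningham's theorem~\cite{Cun,GP}, each connected graph on at least three vertices is represented by a unique \emph{reduced} tree. In this tree, every label is a clique, a star or a prime graph, on at least three markers. No tree edge joins two cliques, or the center of a star to an extremity of another star. The distance-hereditary graphs are those with no prime node.

A clique-node or star-node can be subdivided into nodes of degree three without changing the graph. So if all prime nodes have at most $p\ge3$ markers, the graph is represented by a tree of maximum degree at most $p$. Each edge of this tree defines a bipartition of cut-rank one.

\subsection{Sides.}

\begin{definition}
An \emph{$r$-side} is a graph $X$ with a map $\lambda:V(X)\to\FF^r$, giving the \emph{codes} of its vertices. It is \emph{full} if the codes span $\FF^r$. For two $r$-sides $X$ and $A$, the graph $X\otimes A$ is their disjoint union together with the edges $xa$, for $x\in X$ and $a\in A$, such that $\lambda(x)\cdot\lambda(a)=1$.
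\end{definition}

A matrix of rank $r$ factors through $\FF^r$. Hence a bipartition of $G$ of cut-rank $r$ gives an expression $G=X\otimes A$ with two full $r$-sides.

\begin{lemma}[Finite index; see~\cite{CE,GH}]\label{lem:index}
Let $\cls B$ be CMSO-definable and fix $r$. For $r$-sides $X,X'$, write $X\equiv X'$ if, for every $r$-side $A$, we have $X\otimes A\in\cls B\iff X'\otimes A\in\cls B$. Then $\equiv$ has finitely many classes.
\end{lemma}

This is the usual composition theorem for CMSO, since $\otimes$ is a disjoint union followed by a quantifier-free definition of edges.

\subsection{Blocks and the dissymmetry theorem.}\label{subs:gf}

Let $W(x)$ and $C(x)$ count the vertex-rooted and the unrooted graphs of $\cls C$. These series are exponential in the labeled case and ordinary in the unlabeled case. In the labeled case, let $F(y,x)=B(y)$ be the exponential generating function of $\cls B$, and let $L(x)=0$. In the unlabeled case, with $Z_{\cls B}$ the cycle index series of $\cls B$, let
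\[
F(y,x)=Z_{\cls B}\bigl(y,W(x^2),W(x^3),\dots\bigr),\qquad
L(x)=\sum_{i\ge2}\frac1i\,F_y\bigl(W(x^i),x^i\bigr).
\]
In both cases, the block-decomposition and the dissymmetry theorem~\cite[\S4.2]{BLL} give
\begin{align}
W&=x\exp\bigl(F_y(W,x)+L(x)\bigr),\label{eq:W}\\
C&=W+F(W,x)-W\,F_y(W,x).\label{eq:C}
\end{align}
Let $\rho$ be the radius of convergence of $W$, and let $\tau=W(\rho)$. We call $\cls C$ \emph{subcritical} if $\rho>0$ and if $F(y,x)$ and $L(x)$ converge for some $y>\tau$ and $x>\rho$.

\section{Grammars for Forbidden Induced Subgraphs}\label{sec:grammar}

In this section we prove Theorem~\ref{thm:grammar}. We only consider graphs on at least three vertices, since the two smaller connected graphs can be added by hand. Fix $h\ge3$ such that every graph in $\cls H$ has at most $h$ vertices.

\subsection{Characterization.}

Deleting an edge of a reduced tree leaves two \emph{branches}. A branch defines a 1-side on its leaves: a leaf has code 1 when its path to the deleted edge is alternated. The \emph{profile} of the branch is the set of isomorphism types of its induced subsides on at most $h$ vertices. The set $\Pi$ of possible profiles is finite.

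\begin{lemma}\label{lem:profile}
Attach branches to all markers of a node, except possibly an entry marker. The label, the entry marker and the profiles of these branches determine the profile of the resulting branch. If there is no entry marker, they determine whether the resulting graph is $\cls H$-free. Among the markers of a clique, or the extremities of a star, the number of branches with a given profile matters only up to the threshold $h$.
\end{lemma}

\begin{proof}
Leaves in different branches are adjacent exactly when both have code 1 and their markers are adjacent. A leaf has code 1 in the new branch exactly when it had code 1 and its marker is adjacent to the entry marker. So the new subsides on at most $h$ vertices are obtained by choosing members of the old profiles, of total size at most $h$, and combining them by these two rules. Such a choice involves at most $h$ branches.
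\end{proof}

In the same way, the profiles of two branches determine whether joining them by an edge gives an $\cls H$-free graph. If it does, we call the profiles \emph{compatible}. All these determinations are finite computations.

\subsection{Rooted grammar.}

We refine the symbols of~\cite{CFL,BL} by profiles. Let $\cls K^\pi$, $\cls S_C^\pi$, $\cls S_X^\pi$ and $\cls N^\pi$ be the branches of profile $\pi$ entered at a clique, at the center of a star, at an extremity of a star, and at a prime node. Let $\cls Z^\pi$ be the atom $\cls Z$ if $\pi$ is the profile of a leaf, and the empty class otherwise. The branches allowed at a clique marker, at a center, at an extremity and at a prime marker are, respectively,
\begin{align*}
\cls A_K^\pi&=\cls Z^\pi+\cls N^\pi+\cls S_C^\pi+\cls S_X^\pi,&
\cls A_C^\pi&=\cls Z^\pi+\cls N^\pi+\cls K^\pi+\cls S_C^\pi,\\
\cls A_X^\pi&=\cls Z^\pi+\cls N^\pi+\cls K^\pi+\cls S_X^\pi,&
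\cls A_N^\pi&=\cls Z^\pi+\cls N^\pi+\cls K^\pi+\cls S_C^\pi+\cls S_X^\pi.
\end{align*}
For $\nu\in\{0,\dots,h\}^\Pi$, put $|\nu|=\sum_\pi\nu_\pi$ and $\Set_\nu(\cls A)=\prod_\pi\Set_{\nu_\pi}(\cls A^\pi)$, where $\Set_h$ is read as $\Set_{\ge h}$. Then
\begin{align*}
\cls K^\pi&=\sum_{|\nu|\ge2}\Set_\nu(\cls A_K),&
\cls S_X^\pi&=\sum_{\sigma,\ |\nu|\ge1}\cls A_C^\sigma\times\Set_\nu(\cls A_X),\\
\cls S_C^\pi&=\sum_{|\nu|\ge2}\Set_\nu(\cls A_X),&
\cls N^\pi&=\sum_{(\Gamma,m_0,\phi)}\Bigl(\prod_{m\ne m_0}\cls A_N^{\phi(m)}\Bigr)\Big/\mathrm{Aut}(\Gamma,m_0,\phi).
\end{align*}
Each sum is restricted to the indices that produce the profile $\pi$ according to Lemma~\ref{lem:profile}. The last sum runs over isomorphism types of a graph $\Gamma\in\cls P$ with an entry marker $m_0$ and an assignment $\phi$ of profiles to its other markers. The quotient is the usual P\'olya construction~\cite{BLL}.

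The rules list the children allowed in a reduced tree, sorted by profile, so each branch is generated exactly once. Every node has at least two children, so the system is well-founded. By Cunningham's theorem, the rooted class is
\[
\cls Z\times\sum_\pi\bigl(\cls K^\pi+\cls S_C^\pi+\cls S_X^\pi+\cls N^\pi\bigr),
\]
summed over the profiles compatible with that of a leaf.

\subsection{Unrooted grammar.}

Apply the dissymmetry theorem~\cite[\S4.1]{BLL} to the tree of internal nodes. The unrooted class $\cls G$ satisfies $\cls G+\cls T_{\circ\to\circ}\simeq\cls T_\circ+\cls T_{\circ-\circ}$, where the three other classes are the trees rooted at a directed edge, at a node and at an edge. We have
\[
\cls T_\circ=\sum_{|\nu|\ge3}\Set_\nu(\cls A_K)+\sum_{\sigma,\ |\nu|\ge2}\cls A_C^\sigma\times\Set_\nu(\cls A_X)
+\sum_{(\Gamma,\phi)}\Bigl(\prod_m\cls A_N^{\phi(m)}\Bigr)\Big/\mathrm{Aut}(\Gamma,\phi),
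\]
restricted to the indices that give an $\cls H$-free graph. The class $\cls T_{\circ\to\circ}$ is the sum of $\cls U\times\cls V$ over ordered pairs of symbols among $\cls K^\pi,\cls S_C^\pi,\cls S_X^\pi,\cls N^\pi$ that have compatible profiles and may be adjacent in a reduced tree. The class $\cls T_{\circ-\circ}$ is the same sum over unordered pairs, with $\Set_2(\cls U)$ in place of $\cls U\times\cls U$. This proves Theorem~\ref{thm:grammar}.\qed

\section{Cuts \& Gadgets}\label{sec:cuts}

\subsection{Elementary lemmas.}

Throughout this subsection, $X$ is a full $r$-side with $s$ vertices.

\begin{definition}
A \emph{copy} of $X$ in a graph $G$ is an isomorphism $f$ from $X$ onto an induced subgraph of $G$ such that every vertex $a\notin f(X)$ has a vector $\alpha_f(a)\in\FF^r$ with
\[
[f(x),a]=\lambda(x)\cdot\alpha_f(a)\qquad\text{for all }x\in X.
\]
Copies $f_1,\dots,f_\ell$, with $\ell\ge2$, form a \emph{sunflower} with \emph{core} $Y\subsetneq V(X)$ if they agree on $Y$ and their \emph{petals} $f_i(X\setminus Y)$ are pairwise disjoint. A vertex $v\in X$ is an \emph{anchor} if $\lambda(Y)$ spans $\FF^r$ for every sunflower, in any graph, whose core $Y$ contains $v$.
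\end{definition}

Since $X$ is full, $\alpha_f(a)$ is unique. A graph with a copy of $X$ is therefore the same thing as a graph $X\otimes A$ for a uniquely determined side $A$.

\begin{lemma}[Sunflowers exist]\label{lem:sunflower}
Let $N_s=(s!)^{s+2}$ and $\ell\ge1$. Any family of more than $N_s\ell^s$ copies of $X$ in $G$ contains a sunflower with $\ell+1$ petals.
\end{lemma}

\begin{proof}
Each vertex set is the image of at most $s!$ copies, so there are more than $s!\,(s!\,\ell)^s$ distinct images. By the Erd\H os--Rado lemma~\cite{ER}, some $s!\,\ell+1$ of them have the same pairwise intersection $D$. Choose one copy for each. The map $f^{-1}|_D$ takes at most $s!$ values, so $\ell+1$ of these copies share it.
\end{proof}

\begin{lemma}[Petals are interchangeable]\label{lem:petals}
Let $f_1,\dots,f_\ell$ be a sunflower in $G$ whose core $Y$ has codes spanning $\FF^r$, and let $P=V(X)\setminus Y$.
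\begin{enumerate}
\item[(i)] The maps $\alpha_{f_i}$ agree outside $\bigcup_i f_i(X)$.
\item[(ii)] For $i\ne j$ and $p,p'\in P$, the value $[f_i(p'),f_j(p)]$ depends only on $X,Y,p,p'$.
\end{enumerate}
In particular, exchanging $f_i(p)$ with $f_j(p)$ for all $p\in P$, and fixing all other vertices, is an automorphism of $G$.
\end{lemma}

\begin{proof}
The vector $\alpha_{f_i}(a)$ is determined by the adjacencies between $a$ and $f_i(Y)$, and $f_i|_Y$ does not depend on $i$. This proves (i). For $i\ne j$, the vector $\beta(p)=\alpha_{f_i}(f_j(p))$ satisfies $\lambda(y)\cdot\beta(p)=[y,p]$ for all $y\in Y$, so it depends only on $X,Y,p$. We have $[f_i(p'),f_j(p)]=\lambda(p')\cdot\beta(p)$, which proves (ii). All remaining adjacencies are read inside a single copy of $X$.
\end{proof}

In this situation $G=X_{Y,\ell}\otimes A$. The side $X_{Y,\ell}$ consists of $Y$ and $\ell$ duplicates of $P$, with their codes, and depends only on $X$, $Y$ and $\ell$. Deleting petals gives the graphs $X_{Y,\ell'}\otimes A$ for $1\le\ell'\le\ell$, each of which still contains a copy of $X$.

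\subsection{Anchored cuts.}

The next lemma is the key step. It shows that a side with no anchor falls apart into boundedly many pieces of smaller rank.

\begin{lemma}\label{lem:cover}
Let $X$ be a full $r$-side with no anchor. Then $V(X)$ is the union of at most $q_r=2^r(2^r+1)^r$ sets, each of which has cut-rank less than $r$ in $X\otimes A$, for every $r$-side $A$.
\end{lemma}

\begin{proof}
Fix $z_1,\dots,z_r\in X$ whose codes form a basis. Let $\cls M$ be the set of maps $\beta:V(X)\to\FF^r$ such that, for each $i$, the function $p\mapsto\lambda(z_i)\cdot\beta(p)$ is either $p\mapsto[z_i,p]$, or $p\mapsto\lambda(p)\cdot\mu$ for some $\mu\in\FF^r$. These $r$ functions determine $\beta$, so $|\cls M|\le(2^r+1)^r$.

Given a hyperplane $U$ of $\FF^r$ and $\beta\in\cls M$, say that $Y\subseteq V(X)$ is \emph{$(U,\beta)$-closed} if $\lambda(Y)\subseteq U$ and
\[
[y,p]=\lambda(y)\cdot\beta(p)\qquad\text{for all }y\in Y,\ p\in V(X)\setminus Y.
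\]
A union of $(U,\beta)$-closed sets is $(U,\beta)$-closed, so there is a largest one, $Y_{U,\beta}$. In $X\otimes A$, the row of $y$ in the cut matrix of $Y_{U,\beta}$ is a linear function of $\lambda(y)\in U$. Its cut-rank is thus at most $r-1$. There are at most $q_r$ pairs $(U,\beta)$, so it remains to show that the sets $Y_{U,\beta}$ cover $X$.

Let $v\in X$. As $v$ is not an anchor, there is a sunflower $f,g$ whose core $Y$ contains $v$ and has its codes in a hyperplane $U$. For $p\notin Y$, the vertex $g(p)$ lies outside $f(X)$; put $\beta(p)=\alpha_f(g(p))$. For $y\in Y$,
\[
[y,p]=[g(y),g(p)]=[f(y),g(p)]=\lambda(y)\cdot\beta(p).
\]
In particular $\lambda(z_i)\cdot\beta(p)=[z_i,p]$ if $z_i\in Y$. If instead $z_i\notin Y$, then $f(z_i)$ lies outside $g(X)$, and
\[
\lambda(z_i)\cdot\beta(p)=[f(z_i),g(p)]=\lambda(p)\cdot\alpha_g(f(z_i)).
\]
Hence $\beta$ extends to a member of $\cls M$, and $v\in Y\subseteq Y_{U,\beta}$.
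\end{proof}

\begin{lemma}[Balanced anchored cut]\label{lem:cut}
For every $k\ge1$ there is $\eps>0$ with the following property. Every connected graph with $n\ge2$ vertices and rank-width at most $k$ can be written $A_1\otimes A_2$, where $A_1$ and $A_2$ are full $r$-sides, $1\le r\le k$, and each has an anchor and at least $\eps n$ vertices.
\end{lemma}

\begin{proof}
Put $\eps_r=q_k^{\,r-k}/3$ and $\eps=\eps_0$. Let $r$ be least such that some bipartition has cut-rank at most $r$ and both parts of size at least $\eps_rn$. A tree of maximum degree three has an edge with at least a third of the leaves on each side, so $r\le k$. Connectivity gives $r\ge1$. By minimality, the cut-rank is exactly $r$, so the graph is $A_1\otimes A_2$ with full $r$-sides.

Suppose $A_1$ has no anchor. By Lemma~\ref{lem:cover}, it contains a set of cut-rank at most $r-1$ and size at least $\eps_rn/q_k=\eps_{r-1}n$. The complement of this set contains $A_2$, which contradicts the minimality of $r$. The same argument applies to $A_2$.
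\end{proof}

\subsection{Reducible classes.}

\begin{definition}
A class $\cls B$ of blocks is \emph{reducible} if there are constants $\eps>0$, $n_0$ and $\ell_1$, and a finite set of full sides called \emph{gadgets}, each with a chosen anchor, such that the following hold.
\begin{enumerate}
\item[(R1)] Every $G\in\cls B$ with $n\ge n_0$ vertices can be written $A_1\otimes A_2$, where $|A_i|\ge\eps n$ and $X_i\otimes A_i\in\cls B$ for some gadget $X_i$ $(i=1,2)$.
\item[(R2)] Suppose $X_{Y,\ell}\otimes A\in\cls B$ arises from a sunflower of copies of a gadget $X$, whose core $Y$ contains the chosen anchor. Then $X_{Y,\ell'}\otimes A\in\cls B$ for some $\ell'$ with $1\le\ell'\le\min(\ell,\ell_1)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reducible}
Under either hypothesis of Theorem~\ref{thm:main}, the class $\cls B$ is reducible.
\end{lemma}

\begin{proof}
[(a)] The class $\cls B$ is CMSO-definable, and has rank-width at most some $k$. For each $r\le k$ and each class of $\equiv$ that contains a full $r$-side with an anchor, choose one such side as a gadget. There are finitely many gadgets by Lemma~\ref{lem:index}. For (R1), take the cut of Lemma~\ref{lem:cut} and choose gadgets $X_1\equiv A_2$ and $X_2\equiv A_1$.

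For (R2), let $\ell'\ge1$ be least with $X_{Y,\ell'}\equiv X_{Y,\ell}$. There are finitely many pairs $(X,Y)$ and finitely many classes of $\equiv$, so $\ell'$ is bounded.

\smallskip\noindent
[(b)] The gadgets are the two 1-sides with two vertices, both of code 1. Either vertex is an anchor, because its code spans $\FF$.

Represent $G\in\cls B$ by a tree of maximum degree at most $p$. Some node has at most $n/2$ leaves in each of its branches, and the largest of these branches has at least $n/p$ leaves. So $G=A_1\otimes A_2$ with 1-sides of size at least $n/p$. For $n\ge2p$, each side has at least two vertices of code 1, since a single one would be a cut vertex.

Let $X_1$ be induced by two such vertices of $A_2$. We check that the induced subgraph $X_1\otimes A_1$ stays connected after deleting any vertex $u$. As $G-u$ is connected, every vertex of $A_1-u$ is joined within $A_1-u$ to a vertex of code 1. The vertices of code 1 in $A_1-u$ form a nonempty set, completely joined to the nonempty set $X_1-u$. Thus $X_1\otimes A_1$ is a block, and it belongs to $\cls B$ by heredity. The other side is symmetric, which proves (R1).

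In (R2), the side $X_{Y,\ell}$ is a set of $\ell+1$ pairwise twins. Deleting a vertex that has a twin preserves connectivity, so deleting a vertex that has two twins preserves the absence of cut vertices. We may therefore take $\ell_1=2$.
\end{proof}

\section{Large Blocks}\label{sec:rare}

\subsection{Weights.}

We weight a family of $n$-vertex graphs or sides, possibly with extra marks, in one of two ways.
\begin{itemize}
\item \emph{Labeled weights.} Fix $w>0$. The weight of the family is $w^n/n!$ times the number of its members on the vertex set $\{1,\dots,n\}$.
\item \emph{Unlabeled weights.} Fix a nonempty countable set of colors, with positive weights of finite sum. Color the vertices of the members in all possible ways, without any adjacency constraint. Then sum, over isomorphism classes, the product of the weights of the colors of the vertices. We also fix a reference color, and call its weight $w$.
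\end{itemize}
Let $R_j(n)$ be the weight of the $n$-vertex members of $\cls B$ with an ordered list of $j$ distinct roots. In both cases these numbers are finite, and
\begin{equation}\label{eq:roots}
R_0(n)\le R_1(n)\le R_2(n)\le nR_1(n).
\end{equation}

\begin{theorem}\label{thm:gap}
Let $\cls B$ be reducible, with weights of either kind. If $\sum_nR_2(n)<\infty$, then $R_2(n)=O(e^{-\delta n})$ for some $\delta>0$.
\end{theorem}

\subsection{Finding a gadget from its anchor.}

Let $X$ be a gadget with $s$ vertices and anchor $v$, and let $j\in\{1,2\}$. Let $Q_j^X(n)$ be the weight of the $n$-vertex sides $A$, with $j-1$ roots, such that $X\otimes A\in\cls B$.

A copy of $X$ in a graph with $j$ roots is \emph{admissible} if it sends $v$ to the first root and avoids the second root, if there is one. For unlabeled weights, we also require all its vertices to have the reference color. Let $S(n)$ be the weight of the $n$-vertex members of $\cls B$ with $j$ roots and a distinguished admissible copy. Deleting the copy recovers the side $A$, so
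\begin{equation}\label{eq:S}
S(n+s)=w^s\,Q_j^X(n).
\end{equation}
Write $\mathbf S(z)=\sum_nS(n)z^n$ and $\mathbf R_j(z)=\sum_nR_j(n)z^n$, and let $\preceq$ denote coefficientwise comparison.

\begin{lemma}\label{lem:find}
There is a series $E(z)$ with nonnegative coefficients and $E(2)<\infty$ such that $\mathbf S(z)\preceq E(z)\,\mathbf R_j(z)$.
\end{lemma}

\begin{proof}
All admissible copies send $v$ to the same vertex. Hence any sunflower of admissible copies has $v$ in its core, and Lemma~\ref{lem:petals} applies to it.

\smallskip\noindent
\emph{Unlabeled weights.} Among more than $N_s$ admissible copies, two form a sunflower, by Lemma~\ref{lem:sunflower}. Exchanging their petals is an automorphism that preserves roots and colors, and it maps one copy to the other. So the admissible copies form at most $N_s$ orbits, and we may take $E=N_s$.

\smallskip\noindent
\emph{Labeled weights.} Copies in the same orbit now count separately. We show that large sunflowers are too rare to matter. For a rooted graph $G$, let $\ell(G)$ be the largest number of petals in a sunflower of admissible copies, or 1 if there is none. By Lemma~\ref{lem:sunflower}, $G$ has at most $N_s\ell(G)^s$ admissible copies. Fix $\ell_0>\ell_1$. The graphs with $\ell(G)\le\ell_0$ contribute at most $N_s\ell_0^s\,\mathbf R_j(z)$ to $\mathbf S(z)$.

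Now let $\ell(G)=\ell>\ell_0$, and choose a sunflower with $\ell$ petals and core $Y$. By (R2), we can delete $t$ petals, with $\ell-\ell_1\le t\le\ell-1$, and stay in $\cls B$. Let $G'$ be the resulting rooted graph, and distinguish one of the remaining copies $f$ of the sunflower.

The graph $G$ is determined by $(G',f)$, by $Y$, and by the set of deleted petals, each viewed as a tuple of $s-|Y|$ labels. Indeed, by Lemma~\ref{lem:petals}, the adjacencies within the union of $f(X)$ and the deleted petals depend only on $X$ and $Y$. Moreover, a deleted duplicate of $p$ has the same neighbors as $f(p)$ in $G'-f(X)$.

A set of $t$ such tuples has series $(wz)^{(s-|Y|)t}/t!$. Each $t$ arises from at most $\ell_1$ values of $\ell$, all at most $t+\ell_1$. Multiplying by the bound on the number of admissible copies, we get
\[
\mathbf S\preceq N_s\ell_0^s\,\mathbf R_j+\eta\,\mathbf S,\qquad
\eta(z)=N_s\ell_1\sum_{Y\subsetneq V(X)}\ \sum_{t>\ell_0-\ell_1}(t+\ell_1)^s\,\frac{(wz)^{(s-|Y|)t}}{t!}.
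\]
We have $\eta(0)=0$, and $\eta(2)<1/2$ once $\ell_0$ is large enough. Iterating the inequality proves the lemma with $E=N_s\ell_0^s/(1-\eta)$.
\end{proof}

\subsection{Exponential decay.}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $Q_j(n)=\sum_XQ_j^X(n)$, summed over the gadgets. Cut a rooted member of $\cls B$ as in (R1). The root falls in one of the two sides, and the sides determine the rooted graph. So for $n\ge n_0$,
\begin{equation}\label{eq:cut}
R_1(n)\le\sum_{\eps n\le i\le(1-\eps)n}Q_2(i)\,Q_1(n-i).
\end{equation}

\emph{Step 1: $R_1(n)$ decays faster than any power of $n$.} For real $x$, put $\bar R(x)=\sum_{n\ge x}R_1(n)$ and $\bar Q_j(x)=\sum_{n\ge x}Q_j(n)$. The hypothesis and~\eqref{eq:roots} show that $\bar R(0)$ is finite. By~\eqref{eq:S} and Lemma~\ref{lem:find}, the sum $\sum_nQ_2(n)$ converges, so $\bar Q_2(x)\to0$.

Apply the same lemma with $j=1$, and split the terms of $E$ at degree $x/2$. Since $E(2)<\infty$, this gives
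\[
\bar Q_1(x)=O\bigl(\bar R(x/2)+2^{-x/2}\bigr).
\]
Summing~\eqref{eq:cut} over $n\ge x$, we obtain, as $x\to\infty$,
\[
\bar R(x)\le\bar Q_2(\eps x)\,\bar Q_1(\eps x)=o\bigl(\bar R(\eps x/2)+2^{-\eps x/2}\bigr).
\]
Fix $a>0$ and let $g(x)=x^a\bar R(x)$. Then $g(x)\le\frac12g(\eps x/2)+1$ for all large $x$. As $g$ is bounded on bounded intervals, it is bounded.

\smallskip
\emph{Step 2: the decay is exponential.} A graph on $m$ vertices has at most $m^s$ copies of an $s$-vertex gadget. By~\eqref{eq:roots} and~\eqref{eq:S},
\[
Q_j^X(n)\le w^{-s}(n+s)^{s+1}R_1(n+s).
\]
Insert this in~\eqref{eq:cut} and bound the sum by its largest term times the number of terms. We find a constant $D>0$ such that, for every large $n$, there are $i,i'\in[\eps n,n-1]$ with
\[
i+i'\ge n\qquad\text{and}\qquad R_1(n)\le n^DR_1(i)R_1(i').
\]
Put $u_n=n^{2D}R_1(n)$. For large $n$ we have $n^{3D}\le(\eps n)^{4D}\le(ii')^{2D}$, and so $u_n\le u_iu_{i'}$. By Step~1, $u_n\to0$.

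Choose $n_1$ so that the inequality $u_n\le u_iu_{i'}$ is available for $n>n_1$, and so that $u_n\le1/e$ for $n\ge\eps n_1$. Then $u_n\le e^{-n/n_1}$ for $\eps n_1\le n\le n_1$, and by induction for all larger $n$. The theorem follows from~\eqref{eq:roots}.
\end{proof}

\section{Asymptotic Enumeration}\label{sec:asymptotics}

We now prove Theorem~\ref{thm:main}, treating the labeled and unlabeled cases together with the notation of Subsection~\ref{subs:gf}.

\subsection{Subcriticality.}

The class $\cls C$ has at most exponentially many unlabeled graphs of each size. In case (b), they are represented by trees with labels from a finite set. In case (a), they are represented by clique-width expressions, in which each run of unary operations has one of finitely many effects. Hence $\rho>0$.

Differentiating~\eqref{eq:W} gives
\begin{equation}\label{eq:Wprime}
W'=W\,F_{yy}(W,x)\,W'+W\bigl(1/x+F_{xy}(W,x)+L'(x)\bigr).
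\end{equation}
All terms have nonnegative coefficients, so $WF_{yy}(W,x)<1$ for $0<x<\rho$. If $\cls B$ has a member with $m\ge2$ vertices, then $yF_{yy}(y,x)\ge cy^{m-1}$ for some $c>0$. Therefore $W$ is bounded on $(0,\rho)$, both $\rho$ and $\tau$ are finite, and by monotone convergence
\begin{equation}\label{eq:free}
\tau F_{yy}(\tau,\rho)\le1.
\end{equation}
In the unlabeled case we also have $\rho<1$, because $W$ converges at $\rho$ and has infinitely many positive integer coefficients.

In the labeled case, use labeled weights with $w=\tau$. In the unlabeled case, take as colors the unlabeled rooted graphs of $\cls C$, and give a graph on $m$ vertices the weight $\rho^m$. The $i$th powers of these weights sum to $W(\rho^i)$. In both cases, by P\'olya's theorem in the second,
\[
\sum_nR_2(n)=\tau^2F_{yy}(\tau,\rho)\le\tau.
\]
Lemma~\ref{lem:reducible} and Theorem~\ref{thm:gap} now give $\theta>1$ with $\sum_n\theta^nR_0(n)<\infty$. In the labeled case this sum is $B(\theta\tau)$, and subcriticality is proved.

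In the unlabeled case the sum is
\[
Z_{\cls B}\bigl(\theta\tau,\ \theta^2W(\rho^2),\ \theta^3W(\rho^3),\ \dots\bigr).
\]
Fix $x_1\in(\rho^2,\rho)$, and let $M$ bound $xW'(x)/W(x)$ on $(0,x_1]$. For $x>\rho$ close enough to $\rho$, and all $i\ge2$,
\[
W(x^i)\le(x/\rho)^{iM}\,W(\rho^i)\le\theta^i\,W(\rho^i).
\]
Hence $F(\theta\tau,x)<\infty$. Finally,~\eqref{eq:W} gives $F_y(W(x),x)\preceq W(x)/x-1$, so $L$ converges for $x<\sqrt\rho$, and $\sqrt\rho>\rho$. Thus $\cls C$ is subcritical in both cases.

\subsection{Rooted graphs.}

Equality holds in~\eqref{eq:free}. Otherwise the implicit function theorem, applied to~\eqref{eq:W} at $(\tau,\rho)$, would continue $W$ analytically past $\rho$, contradicting Pringsheim's theorem.

The numbers $|G|-1$, for $G\in\cls C$, are exactly the finite sums of numbers $|B|-1$ with $B\in\cls B$. So we can write $W(x)=x(1+a(t))$ with $t=x^d$ and $a(0)=0$, and all sufficiently late coefficients of $a$ are positive. Every monomial $y^ix^j$ of $F$ has $i+j\ge2$ and $i+j\equiv1\pmod d$. Equation~\eqref{eq:W} therefore becomes $a=\Phi(a,t)$, where
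\[
\Phi(a,t)=\exp\bigl(F_y(x(1+a),x)+L(x)\bigr)-1
\]
is a power series in $a$ and $t$.

The series $\Phi$ has nonnegative coefficients, is not affine in $a$, and satisfies $\Phi(a,0)=0$. By subcriticality, the point $(a_0,t_0)=(\tau/\rho-1,\rho^d)$ is interior to its domain of convergence. At this point $\Phi=a_0$ and $\Phi_a=\tau F_{yy}(\tau,\rho)=1$. These are the hypotheses of the aperiodic smooth implicit-function schema~\cite[Theorem~VII.3]{FS}. It states that $a$ is analytic in a $\Delta$-domain at $t_0$, where
\begin{equation}\label{eq:sqrt}
a(t)=a_0-b\sqrt{1-t/t_0}+O(1-t/t_0)\qquad\text{with }b>0.
\end{equation}

\subsection{Unrooted graphs.}

Differentiating~\eqref{eq:C} and using~\eqref{eq:Wprime}, we obtain
\[
C'=W'\,(1-WF_{yy})+F_x-WF_{xy}=W/x+WL'+F_x,
\]
where the derivatives of $F$ are taken at $(W,x)$. This is a form of the cycle-pointing identity of~\cite{BFKV}. It reads $C'(x)=\Psi(a(t),t)$, with
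\[
\Psi(a,t)=(1+a)\bigl(1+xL'(x)\bigr)+F_x\bigl(x(1+a),x\bigr).
\]
This power series in $a$ and $t$ has nonnegative coefficients, converges beyond $(a_0,t_0)$, and satisfies $\Psi_a(a_0,t_0)\ge1$. So $C'$, as a function of $t$, has an expansion of the form~\eqref{eq:sqrt} in a $\Delta$-domain, again with a nonzero square-root term.

By the transfer theorem~\cite[Chapter~VI]{FS}, there is $\kappa>0$ such that
\[
n\,[x^n]\,C(x)\sim\kappa\,n^{-3/2}\rho^{-n}\qquad(n\equiv1\bmod d).
\]
This proves Theorem~\ref{thm:main}, with $\gamma$ and $\tilde\gamma$ the two values of $1/\rho$.\qed

\subsection{Special graph classes.}

\begin{corollary}\label{cor:classes}
The conclusions of Theorem~\ref{thm:main} hold, with $d=1$, for the connected members of each of the following classes:
\begin{enumerate}
\item[(i)] the distance-hereditary graphs avoiding any given set of 2-connected induced subgraphs;
\item[(ii)] any class of bounded clique-width defined by finitely many 2-connected forbidden induced subgraphs;
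\item[(iii)] any addable minor-closed class that excludes a planar graph, and in particular the graphs of tree-width at most $k$, for every $k\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
A 2-connected induced subgraph or minor occurs in a graph only if it occurs in one of its blocks. Distance-hereditary graphs are themselves defined by 2-connected forbidden induced subgraphs~\cite{BM}. So all these classes are block-stable, and they contain $K_2$.

Class (i) satisfies (b), and class (ii) satisfies (a). A class in (iii) has bounded tree-width~\cite{RS5}, hence bounded clique-width~\cite{CE}. It has finitely many excluded minors~\cite{RS20}, so it is CMSO-definable and satisfies (a).
\end{proof}

The 3-cacti and 4-cacti of~\cite{BL} fall under (a), with $d=2$ and $d=3$. So do the block-cactus graphs proposed there as future work, with $d=1$.

Part (i) includes classes that no finite grammar describes. Take the trees formed by a path with two leaves attached at each end, and replace every vertex by two adjacent twins. The resulting graphs are distance-hereditary, 2-connected, of distinct sizes, and pairwise incomparable as induced subgraphs. Forbidding different subsets of them produces uncountably many counting sequences.

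For the classes of Corollary~\ref{cor:classes}, the same asymptotic forms hold, with other leading constants, when disconnected graphs are included. Their series is $\exp C(x)$, multiplied in the unlabeled case by a factor analytic beyond $\rho$. Known consequences of subcriticality also apply. For instance, a uniform labeled connected graph from any of these classes, with distances divided by $\sqrt n$, converges to a multiple of the Brownian continuum random tree~\cite{PSW}.

\section{Conclusion}\label{sec:conclusion}

The enumerations of~\cite{BL} are instances of two general facts. A finite list of forbidden induced subgraphs always gives a grammar for the split-decomposition tree when prime nodes are bounded. A list of 2-connected graphs then always gives the exponent $-5/2$, and for finite lists this extends to bounded clique-width.

Neither half of hypothesis (a) can be dropped. Planar graphs are definable and block-stable, but have exponent $-7/2$~\cite{GN}. For bounded width without definability, take as blocks, for each $n\ge n_0$, enough isomorphism classes of triangulated $n$-gons that $[y^n]B(y)$ lies between $2^nn^{-4}$ and $2^nn^{-4}+1$. Then $B$ has radius $1/2$, and $B''(1/2)<1$ if $n_0$ is large. So $\tau B''(\tau)=1$ is impossible, and this class of tree-width two is not subcritical.

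Several questions remain. We have not determined whether every hereditary block-stable class of bounded clique-width is subcritical; our proof covers such a class only when it is definable or has bounded prime nodes. Theorem~\ref{thm:main} also does not evaluate its constants, so the growth constant for tree-width three is still unknown. Finally, parity graphs, suggested in~\cite{BL}, have unbounded clique-width and lie outside our results.

\end{document}
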